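\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[width=150mm,top=30mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\sobo}{\operatorname{W}}
\newcommand{\lebe}{\operatorname{L}}
\newcommand{\hold}{\operatorname{C}}
\newcommand{\ball}{\operatorname{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\good}{\mathcal{G}}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{remark}[satz]{Remark}
\numberwithin{equation}{section}

\title[$\bv$ minimizers for fully non-autonomous functionals]{On the Sobolev regularity of $\bv$ minimizers\\ for fully non-autonomous functionals}
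\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev regularity, linear growth functionals, $\mu$-ellipticity, singular minimizers}
\subjclass[2020]{35B65, 35J47, 49J45, 49N60}

\begin{document}

\begin{abstract}
We study whether minimizers of linear growth integrals $\int F(x,u,\D u)\dd x$ are Sobolev functions when $F$ is $\mu$-elliptic with $\mu$ close to $1$, as they are in the absence of $u$-dependence. For maps into $\R^N$ with $N\ge3$ the answer is negative: in every dimension $n\ge2$ and for every $\mu>1$ we construct a smooth $\mu$-elliptic integrand $F(u,\D u)$ and a Dirichlet problem whose only generalized minimizer jumps across a hyperplane. For scalar problems the answer is positive: if $F$ is $\alpha$-H\"older continuous in $x$ and uniformly continuous in $u$, then all generalized minimizers belong to $\sobo^{1,1}$ provided that $\mu<1+\frac{\alpha}{1+\alpha}$.
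\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Fully non-autonomous integrals on $\bv$}
Given a bounded Lipschitz domain $\Omega\subset\R^n$ and $u_0\in\sobo^{1,1}(\Omega;\R^N)$, consider the problem of minimizing
\begin{equation}\label{eq:functional}
\mathscr F[u]=\mathscr F[u;\Omega]:=\int_\Omega F(x,u,\D u)\dd x\quad\text{over }\ \sobo^{1,1}_{u_0}:=u_0+\sobo^{1,1}_0(\Omega;\R^N).
\end{equation}
The integrand $F=F(x,y,z)$ is continuous on $\Omega\times\R^N\times\R^{N\times n}$ and of class $\hold^2$ in $z$. The standard structure conditions are the following, with positive constants independent of $x,y,z,\xi$:
\begin{enumerate}[label=(\textbf{H\arabic*})]
\item\label{H1} Linear growth: $c_0|z|-c_2\le F(x,y,z)\le c_1(1+|z|)$.
\item\label{H2} $\mu$-ellipticity for some $\mu>1$:
\[
\lambda\frac{|\xi|^2}{(1+|z|^2)^{\mu/2}}\le\langle\D_z^2F(x,y,z)\xi,\xi\rangle\le\Lambda\frac{|\xi|^2}{(1+|z|^2)^{1/2}}.
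\]
\end{enumerate}
Condition \ref{H2} becomes stronger as $\mu$ decreases, and $\mu=1$ is incompatible with \ref{H1}. Since gradients may concentrate along minimizing sequences, one passes to the Lebesgue-Serrin extension
\[
\overline{\mathscr F}_{u_0}[u]:=\inf\Big\{\liminf_{j\to\infty}\mathscr F[u_j]:\ (u_j)_j\subset\sobo^{1,1}_{u_0},\ u_j\to u\text{ in }\lebe^1(\Omega;\R^N)\Big\},\qquad u\in\bv(\Omega;\R^N).
\]
Its minimizers are called \emph{generalized minimizers}, and they form a non-empty set $\operatorname{GM}(\mathscr F;u_0)$. They are exactly the $\lebe^1$-limits of minimizing sequences for \eqref{eq:functional}. The first regularity question is whether they belong to $\sobo^{1,1}$, that is, whether the singular part $\D^su$ of the derivative vanishes.

\subsection{Context and main results}
As long as $F$ does not depend on $u$, the answer is positive for $\mu$ close to $1$. For autonomous integrands $F(z)$, the work of \textsc{Bildhauer} \cite{Bil02,Bil03} and \textsc{Beck \& Schmidt} \cite{BS} yields Sobolev regularity if $\mu<1+\frac2n$, and for locally bounded minimizers if $\mu\le3$. For $\mu>3$, \textsc{Gmeineder} \cite{Gme} has recently found autonomous minimizers with jumps, and \textsc{De Filippis} \cite{DeF} has found non-Lipschitz minimizers of area-type integrals. For integrands $F(x,z)$ such that $\D_zF$ is $\alpha$-H\"older continuous in $x$, \textsc{Fu\ss angel, Priyasad \& Stephan} \cite{FPS} proved Sobolev regularity in the range $\mu<1+\frac\alpha n$. In the spirit of \textsc{Giaquinta, Modica \& Sou\v cek} \cite{GMS}, they also gave a one-dimensional counterexample for $\mu>1+\alpha$. The positive results hold for every $N$. The counterexamples are scalar, and they require $\mu$ to be large in relation to the smoothness of the coefficients.

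The fully non-autonomous case is posed as an open problem in \cite[Section 6]{FPS}. In view of the results above, one might expect Sobolev regularity for $\mu<\mu_0$, with a threshold $\mu_0>1$ depending on the dimensions and on the smoothness of $F$. Our main result shows that no such threshold exists, even for smooth integrands without $x$-dependence.

\begin{satz}[Lack of Sobolev regularity]\label{thm:main}
Let $n\ge2$, $N\ge3$ and $\mu>1$. There exist points $a\ne b$ in $\R^N$ and an integrand $F=F(y,z)\in\hold^\infty(\R^N\times\R^{N\times n})$ satisfying \ref{H1}, \ref{H2} and
\begin{equation}\label{eq:smooth}
|\D_y^kF(y,z)|\le C_k(1+|z|),\qquad|\D_y^k\D_zF(y,z)|\le C_k\qquad\text{for all }k\ge0,
\end{equation}
with the following property. Let $\Omega=(0,1)^{n-1}\times(-1,1)$, let
\[
u(x):=\begin{cases}a&\text{if }x_n<0,\\ b&\text{if }x_n>0,\end{cases}
\]
and let $u_0\in\sobo^{1,1}(\Omega;\R^N)$ have the same trace as $u$. Then $\operatorname{GM}(\mathscr F;u_0)=\{u\}$. In particular, no generalized minimizer belongs to $\sobo^{1,1}_{\mathrm{loc}}(\Omega;\R^N)$.
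\end{satz}

Such a datum $u_0$ exists by \textsc{Gagliardo}'s theorem \cite{Gag}. Our second result shows that the phenomenon is a vectorial one. For $N=1$ there is a threshold, and it depends neither on $n$ nor on the modulus of continuity of $F$ with respect to $u$.

\begin{satz}[Sobolev regularity in the scalar case]\label{thm:scalar}
Let $N=1$ and let $F$ satisfy \ref{H1}, the lower bound in \ref{H2}, and
\begin{equation}\label{eq:modulus}
|F(x,y,z)-F(x',y',z)|\le\big(C|x-x'|^\alpha+\omega(|y-y'|)\big)(1+|z|)
\end{equation}
for some $\alpha\in(0,1]$ and a non-decreasing function $\omega$ with $\omega(0+)=0$. If
\[
1<\mu<1+\frac{\alpha}{1+\alpha},
\]
then every $u\in\operatorname{GM}(\mathscr F;u_0)$ belongs to $\sobo^{1,1}(\Omega)$.
\end{satz}

\subsection{Main ideas of the proofs}
We first describe the mechanism heuristically. If $\mu<2$, then $F$ lies below its recession function by about $|z|^{2-\mu}$. Spreading a jump over a layer of thickness $t$ therefore saves an energy of order $t^{\mu-1}$ per unit area, and this is what normally rules out jumps. For $u$-dependent integrands, however, the energy of a jump is given by a cell problem, see \textsc{Fonseca \& M\"uller} \cite{FM}. We construct a cell problem in which a transition with excess energy $\eps$ has to take place in layers of thickness $\eps^M$. The saving $\eps^{M(\mu-1)}$ is then too small to pay for the excess if $M$ is large.

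To this end, we penalize maps that do not follow a finite directed graph in $\R^N$, and we prescribe the slope of the level lines along each edge. The graph is built by iterating a replacement rule, which splits an interface into a strip filled with triangles. The width of such a strip can only change at a cost, and it has to drop to zero where the interface ends. Consequently, each generation of strips is thinner than the previous one by a factor $\eps$.

A second difficulty is that $F$ is smooth at $z=0$, so that a map can begin its transition slowly at almost no cost. We compensate for this by letting the edges leave the relevant vertices in pairs with opposite momenta. Both members of a pair have to be used equally often on a very fine scale, and the first order gain cancels.

Interfaces that lower their energy by splitting are familiar from the theory of partitions of \textsc{Ambrosio \& Braides} \cite{AB}, and microstructure in the jump energy of a $\bv$ functional was found by \textsc{Conti, Ginster \& Rumpf} \cite{CGR}. That laminates of high order lead to slow energy scaling is known from \textsc{R\"uland \& Tribuzio} \cite{RT}. Iterated edge replacement is a standard device in metric geometry, see for example \cite{LP}. Our construction draws on these ideas, but uses none of these results.

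For Theorem \ref{thm:scalar} we use the classical fact that a scalar functional becomes convex when it is lifted to subgraphs, see \textsc{Dal Maso} \cite{DM} and also \cite{ABD,PCBC}. We mollify the subgraph of a minimizer and mix it with a small amount of a diffuse competitor. If the graph has a vertical part, this lowers the energy.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects notation and auxiliary results. The integrand is constructed in Section \ref{sec:construction}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:scalar} contains the proof of Theorem \ref{thm:scalar}, and Section \ref{sec:ext} lists the questions that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $y=(y^1,\dots,y^N)$ for points of $\R^N$ and put $\mathbf e:=(1,0,\dots,0)\in\R^N$. A matrix $z\in\R^{N\times n}$ has columns $z_1,\dots,z_n$ and entries $z^i_k$, and $z':=(z_1,\dots,z_{n-1})$. The Lebesgue measure of $E\subset\R$ is $|E|$. The positive and negative parts of $t\in\R$ are $t_+,t_-\ge0$. We write $A\lesssim B$ if $A\le CB$, and $A=O(B)$ if $|A|\le CB$. For $\bv$ functions we refer to \cite{AFP}.

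\subsection{Subgraphs and Reshetnyak's theorem}\label{sec:subgraphs}
For a scalar $v\in\bv(\Omega)$ let $w_v(x,y):=\one_{\{y>v(x)\}}$, and for functions $w$ on $\Omega\times\R$ write $\mathsf Dw:=(-\D_xw,\D_yw)$. Then $\D_yw_v$ is the image of $\mathscr L^n$ under $x\mapsto(x,v(x))$. By the coarea formula,
\begin{equation}\label{eq:coarea}
|\D_xw_v|=|\D\one_{\{v<y\}}|\otimes\mathrm dy,\qquad|\D_xw_v|(E\times\R)=|\D v|(E)
\end{equation}
for Borel sets $E\subset\Omega$. If $v\in\sobo^{1,1}(\Omega)$, then $\mathsf Dw_v$ is the image of $(\D v,1)\mathscr L^n$ under the same map.

Let $\Phi\ge0$ be lower semicontinuous, and convex and positively $1$-homogeneous in its last argument. For a finite vector measure $\mathsf m$ on $\Omega\times\R$ we abbreviate $\int\Phi(\mathsf m):=\int\Phi(x,y,\frac{\mathrm d\mathsf m}{\mathrm d|\mathsf m|})\dd|\mathsf m|$. By Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, this quantity is lower semicontinuous along weakly$^*$ convergent sequences of measures.

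\subsection{A maximal function estimate}
Let $\mathcal M$ be the uncentred Hardy-Littlewood maximal operator on $\R$. If $\gamma\ge0$ is $1$-periodic and $\hg:=\gamma+\sqrt\gamma$, then
\begin{equation}\label{eq:maximal}
\int_0^1\min\{\mathcal M\hg,1\}^2\dd s\lesssim\int_0^1\gamma\dd s.
\end{equation}
This follows from the $\lebe^2$-bound applied to $\sqrt\gamma$ and the weak $\lebe^1$-bound applied to $\gamma$.

\subsection{From homogeneous to $\mu$-elliptic integrands}

\begin{lemma}\label{lem:smoothing}
Let $1<\mu<2$, $Nn\ge2$ and $a\in\R^N$. Let $H(y,z)$ be convex and positively $1$-homogeneous in $z$, smooth for $z\ne0$, and independent of $y$ for large $|y|$. Assume that $H(y,z)\ge\nu|z|$ for some $\nu>0$. Then there is a smooth integrand $\widetilde H$ satisfying \ref{H2}, \eqref{eq:smooth} and
\[
H(y,z)-\nu|z|^{2-\mu}\le\widetilde H(y,z)\le H(y,z),
\]
such that $\widetilde H(y,\cdot)\ge0$ whenever $H(y,\cdot)=H(a,\cdot)$.
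\end{lemma}

\begin{proof}
Let $d=Nn$, let $\varphi$ be the probability density proportional to $(1+|w|^2)^{-(d+\mu-1)/2}$ on $\R^{N\times n}$, and set
\[
\widetilde H(y,z):=\int\big(H(y,z+w)-H(y,w)\big)\varphi(w)\dd w.
\]
The bracket lies between $H(y,z)-C\min\{|z|,|w|\}$ and $H(y,z)$, whence $H-C|z|^{2-\mu}\le\widetilde H\le H$. The functions $\D_y^kH(y,\cdot)$ are Lipschitz uniformly in $y$, and $\D_z\widetilde H(y,z)=\int\D_zH(y,w)\varphi(w-z)\dd w$. Thus $\widetilde H$ is smooth and satisfies \eqref{eq:smooth}. Since $|\D_z^2H(y,w)|\lesssim|w|^{-1}$ and $d\ge2$, we also have
\[
\D_z^2\widetilde H(y,z)=\int\D_z^2H(y,w)\varphi(w-z)\dd w.
\]
Splitting this integral at $|w|=\frac12(1+|z|)$ gives the upper bound in \ref{H2}. For a unit vector $\xi$ and all sufficiently small $w\ne0$ orthogonal to $\xi$,
\[
\int_{-1/2}^{1/2}\langle\D_z^2H(y,w+t\xi)\xi,\xi\rangle\dd t\ge H(y,w+\tfrac\xi2)+H(y,w-\tfrac\xi2)-2H(y,w)\ge\frac\nu2.
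\]
By Fubini's theorem and homogeneity, $\int_{|w|<R}\langle\D_z^2H(y,w)\xi,\xi\rangle\dd w\gtrsim R^{d-1}$. For $R=1+|z|$ we have $\varphi(w-z)\gtrsim R^{-d-\mu+1}$ on this ball, and the lower bound in \ref{H2} follows.

These estimates remain true if $\varphi$ is replaced by $\varphi(\cdot-w_0)$, which turns $\widetilde H(y,z)$ into $\widetilde H(y,z+w_0)-\widetilde H(y,w_0)$. Taking for $w_0$ the minimum point of the coercive function $\widetilde H(a,\cdot)$, we obtain the last assertion. Finally, we replace $\widetilde H(y,z)$ by $\delta\widetilde H(y,z/\delta)$ with $C\delta^{\mu-1}\le\nu$.
\end{proof}

\section{Construction of the integrand}\label{sec:construction}
It suffices to prove Theorem \ref{thm:main} for $1<\mu<2$. We fix an integer $M$ with
\begin{equation}\label{eq:M}
(M-1)(\mu-1)\ge2.
\end{equation}

\subsection{A graph with slopes}
We consider finite directed graphs in which each edge $e$ carries a number $m_e$, its \emph{slope}. To \emph{refine} an edge $e=(p,q)$ means to add four new vertices $p_1,p_2,q_1,q_2$, the \emph{inner vertices} of $e$, and to replace $e$ by its eight \emph{children}
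\begin{equation}\label{eq:rule}
(p,p_i)\text{ and }(q_j,q)\text{ with slope }m_e,\qquad(p_i,q_j)\text{ with slope }m_e-(-1)^{i+j},
\end{equation}
where $i,j\in\{1,2\}$. We call $(p,p_1)$ and $(p,p_2)$ \emph{twins}, and likewise $(q_1,q)$ and $(q_2,q)$. Figure \ref{fig} shows the geometric meaning of this rule.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0)--(8,0) (0,1)--(8,1);
\draw (0,0)--(1,1)--(2,0)--(3,1)--(4,0)--(5,1)--(6,0)--(7,1)--(8,0);
\node at (1,0.35) {$p_1$};\node at (3,0.35) {$p_2$};
\node at (5,0.35) {$p_1$};\node at (7,0.35) {$p_2$};
\node at (2,0.65) {$q_1$};\node at (4,0.65) {$q_2$};\node at (6,0.65) {$q_1$};
\node at (4,-0.35) {$p$};\node at (4,1.3) {$q$};
\end{tikzpicture}
\caption{An interface of slope $0$ between $p$ and $q$ is replaced by a strip. Each new interface corresponds to a child of $(p,q)$ and has the slope of that child.}\label{fig}
\end{figure}

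Let $\Gamma_0$ consist of one edge $(a,b)$ of slope $0$, and obtain $\Gamma_{k+1}$ by refining all edges of $\Gamma_k$. We write $e\in\Gamma_k$ if $e$ is an edge of $\Gamma_k$. These graphs have no directed cycles. The edges of $\Gamma_{M+2}$ are called \emph{leaves}, and the vertices of $\Gamma_M$ are called \emph{coarse}. A \emph{path} is a directed path from $a$ to $b$ in $\Gamma_{M+2}$. It \emph{uses} $e\in\Gamma_k$ if it contains a leaf descending from $e$. The edges of $\Gamma_k$ used by a path form a directed path from $a$ to $b$ in $\Gamma_k$. By \eqref{eq:rule},
\begin{equation}\label{eq:outer}
\text{a leaf which descends from }e=(p,q)\text{ and contains }p\text{ or }q\text{ has slope }m_e.
\end{equation}

\subsection{Embedding into $\R^N$}
We identify the vertices of $\Gamma_{M+2}$ with points of $\R^N$ whose first coordinates differ pairwise by at least $20$ and increase along edges. Each leaf $f=(p,q)$ is drawn as a smooth arc $Y_f\colon[p^1,q^1]\to\R^N$ from $p$ to $q$ with $Y_f^1(t)=t$, such that:
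\begin{itemize}
\item different arcs meet only at common endpoints;
\item if $p$ is either endpoint of $f$, then $Y_f'(t)=\mathbf e+\sigma_{f,p}$ for $|t-p^1|\le6$, with a unit vector $\sigma_{f,p}\perp\mathbf e$;
\item if $f$ and $f'$ are twins with common endpoint $p$, then $\sigma_{f',p}=-\sigma_{f,p}$.
\end{itemize}
This is possible because $N\ge3$: there are infinitely many unit vectors to choose from at each vertex, and intersections can be removed by a generic perturbation of the middle parts of the arcs. Let $\Sigma$ be the union of the arcs. We put
\[
K:=b^1-a^1,\qquad\tau_{f,p}:=\frac{\mathbf e+\sigma_{f,p}}{\sqrt2},\qquad Z_f(t):=Y_f'(t)\otimes(-m_f,0,\dots,0,1)\in\R^{N\times n}.
\]
Note that the unit vectors $\tau_{f,p}$ of two twins are orthogonal.

For a leaf $f$ with a coarse endpoint $p$ and for $|\zeta|\le10$ we define
\[
\phi_{f,p}(p+\zeta):=p^1-\zeta^1\pm\sqrt2\,\big(20-|\zeta\mp20\tau_{f,p}|\big),
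\]
with the upper signs if $f$ starts at $p$ and the lower signs if $f$ ends at $p$. This smooth function equals $y^1$ on the line $p+\R\tau_{f,p}$. With the same sign convention, it satisfies
\begin{gather}
|\D\phi_{f,p}+\mathbf e|=\sqrt2,\label{eq:eikonal}\\
\pm\big(p^1-\phi_{f,p}(p+\zeta)\big)\ge\mp\langle\sigma_{f,p},\zeta\rangle+\tfrac1{50}\dist(\zeta,\R\tau_{f,p})^2.\label{eq:taylor}
\end{gather}
The latter follows from $|\zeta\mp20\tau|\ge20\mp\langle\tau,\zeta\rangle+\frac1{60}\dist(\zeta,\R\tau)^2$ for unit vectors $\tau$.

By cutting off the differences $\phi_{f,p}-y^1$, we find $\phi\in\hold^\infty(\R^N)$ with two properties. First, $\phi=\phi_{f,p}$ near the segment $\{Y_f(t):1\le|t-p^1|\le5\}$ for each such pair $(f,p)$. Second, $\phi-y^1$ vanishes on $\Sigma$ and has compact support in the union of the slabs $\{|y^1-p^1|<6\}$ with $p$ coarse.

For a small $\rho>0$, let $T_f$ be the open $\rho$-neighbourhood of the arc $f$, and let
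\[
T:=\bigcup_fT_f,\qquad T':=\{\dist(\cdot,\Sigma)<\tfrac\rho2\},\qquad U_p(r):=\bigcup_{f\ni p}T_f\cap\{|y^1-p^1|<r\}.
\]
We fix $\rho<\frac18$ so small that the closures of two tubes meet only if they have a common endpoint $p$, and then only in $\{|y^1-p^1|<\frac14\}$. We also require that $\phi=\phi_{f,p}$ on $T_f\cap\{1\le|y^1-p^1|\le4\}$ for coarse $p\in f$, and that
\begin{equation}\label{eq:positive}
\langle\D\phi(y),Y_f'(y^1)\rangle>0\qquad\text{for all leaves }f=(p,q)\text{ and }y\in T_f\text{ with }p^1\le y^1\le q^1.
\end{equation}
This is possible since the left-hand side of \eqref{eq:positive} equals $1$ on the arc.

\subsection{Definition of $F$}
Let $\beta:=\max_{f,t}|Z_f(t)|$. By rounding the corners of the rectangle $[-1,1]\times[-2\beta,2\beta]$ we obtain a norm $\Xi$ on $\R^2$ which is smooth away from $0$, even in each variable, and satisfies
\[
\Xi(s,t)\ge|s|,\qquad\Xi(s,t)=|s|\ \text{ if }|t|\le\beta|s|,\qquad\Xi(s,t)=\tfrac{|t|}{2\beta}\ \text{ if }|t|\ge4\beta|s|.
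\]
The following functions are non-negative, convex and positively $1$-homogeneous in $z$, and smooth for $z\ne0$:
\begin{gather*}
H_V(z):=\sqrt2\,\Xi(|z_n|,|z'|)-z^1_n,\qquad G_V(z):=\Xi(z^1_n,|z|)-z^1_n,\\
G_f(y,z):=|z|-\Big\langle z,\frac{Z_f(y^1)}{|Z_f(y^1)|}\Big\rangle.
\end{gather*}
We have $H_V(z)>0$ for $z\ne0$, and by \eqref{eq:eikonal},
\begin{equation}\label{eq:calib}
H_V(z)\ge\sqrt2\,|z_n|-z^1_n\ge\langle\D\phi_{f,p}(y),z_n\rangle.
\end{equation}
Let $\eta_0$, $\eta_V$, $(\eta_f)_f$ be a smooth partition of unity on $\R^N$ subordinate to the open sets
\[
\{\dist(\cdot,\Sigma)>\tfrac\rho4\},\qquad T'\cap\bigcup_pU_p(1),\qquad T'\cap T_f\cap\{p^1+\tfrac12<y^1<q^1-\tfrac12\}\quad(f=(p,q)).
\]
Let $\chi\in\hold_c^\infty(\R^N;[0,1])$ equal $1$ on $U_p(3)$ for all coarse $p$ and vanish on $T\setminus\bigcup_{p\text{ coarse}}U_p(4)$. We set
\begin{align*}
G(y,z)&:=\eta_0(y)|z|+\eta_V(y)G_V(z)+\sum_f\eta_f(y)G_f(y,z),\\
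H_0(y,z)&:=\chi(y)H_V(z)+(1-\chi(y))\langle\D\phi(y),z_n\rangle.
\end{align*}

\begin{lemma}\label{lem:G}
The functions $G$ and $H_0$ have the following properties.
\begin{enumerate}[(a)]
\item If $y=Y_f(t)$ and $z$ is a non-negative multiple of $Z_f(t)$, then $G(y,z)=0$ and $H_0(y,z)=z^1_n$.
\item If $y\notin T'$, then $G(y,z)=|z|$. If $f=(p,q)$ is a leaf, $y\in T_f$ and $p^1+1\le y^1\le q^1-1$, then $|z^1_1+m_fz^1_n|^2\lesssim|z|\,G(y,z)$.
\item There are $\nu\in(0,1]$ and $C_0>0$ such that $z^1_n+C_0G\ge\nu|z|$ and $H_0+C_0G\ge\nu|z|$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\eta_0=0$ on $\Sigma$, and $G_V(Z_f(t))=0$ by the choice of $\beta$. Moreover, $\langle\D\phi(Y_f(t)),Y_f'(t)\rangle=1$, and $H_V(Z_f(t))=2-1$ on the straight ends of the arc.

(b) The first claim is clear. In the second, $G=\eta_0|z|+\eta_fG_f\ge\frac12G_f$. Now $2|z|G_f=\big|z-|z|Z_f/|Z_f|\big|^2$, and the linear form $z^1_1+m_fz^1_n$ vanishes at $Z_f$.

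(c) By homogeneity and compactness, it suffices to show that $z^1_n>0$ and $H_0(y,z)>0$ whenever $G(y,z)=0$ and $z\ne0$. If $\eta_f(y)>0$ for some $f$, then $z$ is a positive multiple of $Z_f(y^1)$, and we use \eqref{eq:positive}. Otherwise $\eta_V(y)=1$. Then $z^1_n=\Xi(z^1_n,|z|)>0$, and $H_0(y,z)$ equals $H_V(z)$ or $z^1_n$.
\end{proof}

Let $\mathcal B:=\ball(a,\frac\rho4)\cup\ball(b,\frac\rho4)$. Choose a smooth function $W\ge0$ on $\R^N$ which vanishes exactly at $a$ and $b$, is constant for large $|y|$, and satisfies $W\ge1$ outside $\mathcal B$. For a parameter $L\ge2C_0+2$, to be fixed at the end of Section \ref{sec:lower}, we apply Lemma \ref{lem:smoothing} to $H:=H_0+LG$ and define
\[
F(y,z):=\widetilde H(y,z)+LW(y).
\]
This integrand satisfies \ref{H1}, \ref{H2} and \eqref{eq:smooth}. We measure the excess energy by
\[
g(y,z):=(G(y,z)-1)_++W(y),
\]
which does not depend on $L$ and satisfies $G\le g$ for $y\notin\mathcal B$. We have
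\begin{equation}\label{eq:Fbounds}
F\le H_0+L(G+W),\qquad F\ge H_0-|z|^{2-\mu}+\tfrac L2g,\qquad F\ge\tfrac L2g.
\end{equation}
Only the last inequality needs a comment. From $H\ge\nu|z|+\frac L2G$ and $|z|^{2-\mu}\le1+|z|$ we get $\widetilde H\ge\frac L2(G-1)$. This suffices where $W\ge1$. For $y\in\mathcal B$ we have $H(y,\cdot)=H(a,\cdot)$, and so in addition $\widetilde H\ge0$.

\section{Lack of regularity for every $\mu>1$ - Proof of Theorem \ref{thm:main}}\label{sec:proof}
With $\Omega$, $u$ and $u_0$ as in Theorem \ref{thm:main}, we prove two matching bounds.

\begin{prop}[Lower bound]\label{prop:lower}
If $L$ is sufficiently large, then
\[
\mathscr F[v]\ge K+\int_\Omega g(v,\D v)\dd x\qquad\text{for all }v\in\sobo^{1,1}_{u_0}.
\]
\end{prop}

\begin{prop}[Upper bound]\label{prop:upper}
We have $\overline{\mathscr F}_{u_0}[u]\le K$.
\end{prop}

The proof of Proposition \ref{prop:lower} occupies Sections \ref{sec:lines}--\ref{sec:lower}. There, \emph{all constants are independent of $L$ and $v$}.

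\subsection{Vertical lines}\label{sec:lines}
Let $v\in\sobo^{1,1}_{u_0}$. We extend $v$ by $a$ for $x_n<-1$, by $b$ for $x_n>1$, and $1$-periodically in $x_1$. This creates no jumps. If $n\ge3$, we freeze $x_2,\dots,x_{n-1}$ at a generic value, since it suffices to prove the estimate on almost every such plane; $\D v$ still denotes the full gradient. We write $v=v(s,h)$ with $s=x_1$ and $h=x_n$. The map $s\mapsto v(s,\cdot)\in\lebe^1(-1,1)$ is absolutely continuous. After discarding a null set of $s$, each curve $v(s,\cdot)$ is absolutely continuous as well. Put
\[
\gamma(s):=\int_{-1}^1g(v,\D v)(s,h)\dd h>0,\qquad\hg:=\gamma+\sqrt\gamma.
\]
Since $\int\partial_nv^1\dd h=K$ and $G\le g+1$, Lemma \ref{lem:G}(c) gives
\begin{equation}\label{eq:mass}
\int_\R|\D v|(s,h)\dd h\lesssim1+\gamma(s).
\end{equation}

We call $s$ \emph{good} if $\gamma(s)\le\gamma_*$ and \emph{bad} otherwise, and we denote the set of good $s$ by $\good$. We fix the constant $\gamma_*>0$ so small that for all good $s$,
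\begin{equation}\label{eq:monotone}
\dist(v(s,h),\Sigma)<\tfrac34\rho\qquad\text{and}\qquad v^1(s,h')\ge v^1(s,h)-\tfrac14\quad\text{for all }h'\ge h.
\end{equation}
Indeed, a violation of the first condition implies $\gamma(s)\ge\frac\rho4$ by Lemma \ref{lem:G}(b). For the second, $(\partial_nv^1)_-\le C_0g$ as long as $v\notin\mathcal B$, and the first coordinates of the points of $\mathcal B$ fill a set of measure $\rho<\frac18$.

Let $s$ be good. For a leaf $f=(p,q)$, the set $T_f\cap\{p^1+\frac12<y^1<q^1-\frac12\}$ meets no other tube, so $v(s,\cdot)$ can enter and leave it only through its two ends. Suppose that during such a visit the curve reaches $\{p^1+1\le y^1\le q^1-1\}$. Then by \eqref{eq:monotone} it enters near $p$, leaves near $q$, and never returns to $\{y^1\le q^1-1\}$. Between two such passages it stays in one of the sets $U_p(1)$. Hence the leaves that are passed in this way form a path $P(s)$, and
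\begin{equation}\label{eq:path}
v(s,\R)\subset\bigcup_{f\in P(s)}T_f\ \cup\bigcup_{p\in P(s)}U_p(1).
\end{equation}
We set $\one_p(s):=1$ if $s$ is good and $p\in P(s)$, and $\one_p(s):=0$ otherwise.

Next, we measure how long a vertical line stays near a vertex or within the descendants of an edge. Let $\psi\in\hold_c^\infty((-2,2);[0,1])$ be even, equal to $1$ on $[-1,1]$ and non-increasing on $[0,2)$. For a vertex $p$, let $\psi_p(y):=\psi(y^1-p^1)$ on $U_p(3)$ and $\psi_p:=0$ elsewhere in $T$. For $e=(p,q)\in\Gamma_k$ with $k\le M+1$, let $\psi_e:=1-\psi_p-\psi_q$ on the tubes of the leaves descending from $e$, and $\psi_e:=0$ elsewhere in $T$. These functions are smooth on $T$. We multiply all of them by one cut-off function in $\hold_c^\infty(T;[0,1])$ which equals $1$ within distance $\frac34\rho$ of $\Sigma$, and we keep their names. Define the absolutely continuous functions
\[
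\theta_p(s):=\int_{-1}^1\psi_p(v(s,h))\dd h,\qquad d_e(s):=\int_{-1}^1\psi_e(v(s,h))\dd h,
\]
and, with the inner vertices $p_1,p_2,q_1,q_2$ of $e$,
\[
S_e:=\theta_{q_1}-\theta_{q_2},\qquad R_e:=\theta_{p_2}-\theta_{p_1}.
\]
Then $|S_e|,|R_e|\le d_e\le2$. For good $s$, we have $\theta_p(s)>0$ if and only if $p\in P(s)$, and $d_e(s)>0$ if and only if $P(s)$ uses $e$.

\begin{lemma}\label{lem:ode}
Let $e\in\Gamma_k$ with $k\le M+1$. Almost everywhere we have $\theta_b'=O(\hg)$ and
\begin{equation}\label{eq:ode}
d_e'=O(\hg),\qquad S_e'=\one_{p_1}-\one_{p_2}+O(\hg),\qquad R_e'=\one_{q_1}-\one_{q_2}+O(\hg).
\end{equation}
For almost every good $s$ such that $P(s)$ contains $p_i$ and $q_j$,
\begin{equation}\label{eq:ode2}
\theta_{p_i}'=-(-1)^{i+j}+O(\hg),\qquad\theta_{q_j}'=(-1)^{i+j}+O(\hg).
\end{equation}
\end{lemma}

\begin{proof}
We differentiate under the integral sign. For bad $s$ all terms are $O(\hg)$ by \eqref{eq:mass}. Let $s$ be good. If $p\notin P(s)$, then $\theta_p'(s)=0$. If $p\in P(s)$, then
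\[
\theta_p'(s)=\int\psi'(v^1-p^1)\,\partial_1v^1\dd h.
\]
By \eqref{eq:path}, the integrand vanishes unless $1\le|v^1-p^1|\le2$ and $v$ lies in the tube of a leaf $f\in P(s)$ containing $p$. There we replace $\partial_1v^1$ by $-m_f\partial_nv^1$. By Lemma \ref{lem:G}(b), the Cauchy-Schwarz inequality and \eqref{eq:mass}, the total error is $O(\sqrt{\gamma(s)})$. Integration gives
\[
\theta_p'=m_{\mathrm{out}}-m_{\mathrm{in}}+O(\hg),
\]
where $m_{\mathrm{in}}$ and $m_{\mathrm{out}}$ are the slopes of the leaves of $P(s)$ which end and start at $p$. For $p=b$ the term $m_{\mathrm{out}}$ is absent. Together with \eqref{eq:rule} and \eqref{eq:outer}, this proves $\theta_b'=O(\hg)$ and \eqref{eq:ode2}, and hence the formulas for $S_e'$ and $R_e'$. In the same way, $d_e'(s)=0$ if $P(s)$ does not use $e$. Otherwise $d_e'$ is, up to $O(\hg)$, the difference of the slopes of the last and the first leaf of $P(s)$ descending from $e$. This difference vanishes by \eqref{eq:outer}.
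\end{proof}

\subsection{Separation of scales}
For a bounded interval $I$ let
\[
\eps(I):=\sup_{J\supset I}\fint_J\hg\dd s,
\]
the supremum being taken over bounded intervals. Thus $0<\eps(I)\le\mathcal M\hg$ on $I$. For every interval $J\supset I$ we have $\eps(J)\le\eps(I)$ and
\begin{equation}\label{eq:osc}
|J\setminus\good|\lesssim\eps(I)|J|,\qquad\operatorname*{osc}_Jd_e\lesssim\eps(I)|J|.
\end{equation}
We call $I$ \emph{regular} if $\eps(I)\le\eps_*$. The constant $\eps_*\in(0,1)$ will be decreased finitely many times.

\begin{lemma}\label{lem:scales}
Let $I$ be regular and $\eps=\eps(I)$.
\begin{enumerate}[(a)]
\item If $e\in\Gamma_k$ with $k\le M$ and $d_e\le\frac14|I|$ on $I$, then $d_{e'}\lesssim\eps|I|$ on $I$ for every child $e'$ of $e$.
\item If $e\in\Gamma_M$, then $d_e\lesssim\eps^M+\eps|I|$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some endpoint of $e'$ is an inner vertex of $e$. Suppose it is $p_1$; the other cases are the same, with $-S_e$ or $\pm R_e$ in place of $S_e$. By \eqref{eq:ode} and $|S_e|\le d_e$,
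\[
2\int_I\one_{p_1}\dd s\le|I|+\int_I(\one_{p_1}-\one_{p_2})\dd s\le\tfrac32|I|+C\eps|I|.
\]
In view of \eqref{eq:osc}, there is a good $s\in I$ with $p_1\notin P(s)$. Then $d_{e'}(s)=0$, and \eqref{eq:osc} gives the claim.

(b) Let $e_k\in\Gamma_k$ be the ancestors of $e=e_M$, and let $D_k:=\sup_Id_{e_k}$. On an interval $J\supset I$ of length $8(D_k+|I|)$ we have $d_{e_k}\le D_k+C\eps|J|\le\frac14|J|$. Part (a), applied to $J$, yields $D_{k+1}\le C\eps(D_k+|I|)$. Since $D_0\le2$, the claim follows by iteration.
\end{proof}

For $e\in\Gamma_M$, consider the maximal dyadic intervals $I\subset[0,1)$ on which $d_e\ge\frac1{16}|I|$. They are pairwise disjoint and cover $\{d_e>0\}\cap[0,1)$. Let $\mathcal I_e$ be the family of those which are regular.

Let $I\in\mathcal I_e$, $r:=|I|$ and $\eps:=\eps(I)$. Lemma \ref{lem:scales}(b) implies $r\lesssim\eps^M$, and in particular $I\ne[0,1)$. By maximality, $d_e<\frac r8$ somewhere in the dyadic parent of $I$. Hence \eqref{eq:osc} gives
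\begin{equation}\label{eq:whitney}
\tfrac r{16}\le d_e\le\tfrac r4\quad\text{on }I.
\end{equation}
Again by \eqref{eq:osc}, there is a constant $\kappa>0$, independent of $\eps_*$, such that $d_e>0$ on the interval $I^*$ which is concentric with $I$ and has length
\begin{equation}\label{eq:ell}
\ell=\ell(I):=\frac{\kappa r}\eps\lesssim\eps^{M-1}.
\end{equation}
By decreasing $\eps_*$ we can make $\ell/r$ as large as we wish. The next lemma says that the layers adjacent to the strip belonging to $e$ are much thicker than the strip itself.

\begin{lemma}\label{lem:plateau}
Let $e\in\Gamma_M$, $I\in\mathcal I_e$, and let $p\notin\{a,b\}$ be either endpoint of $e$. Then $\theta_p\ge\frac14\ell(I)$ on $I$.
\end{lemma}

\begin{proof}
The vertex $p$ is one of the inner vertices $p_1,p_2,q_1,q_2$ of an edge $e^*\in\Gamma_k$ with $k<M$. Let $S:=S_{e^*}$ if $p\in\{p_1,p_2\}$, and $S:=R_{e^*}$ otherwise. Since $d_e>0$ on $I^*$, we have $p\in P(s)$ for all good $s\in I^*$. By \eqref{eq:ode}, either $S'=1+O(\hg)$ throughout $I^*$ or $S'=-1+O(\hg)$ throughout $I^*$. If $P(s)$ contains $p_i$ and $q_j$, then $S_{e^*}(s)$ has the sign $(-1)^{j+1}$ and $R_{e^*}(s)$ has the sign $(-1)^i$. Thus \eqref{eq:ode} and \eqref{eq:ode2} show that
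\[
(\theta_p+|S|)'=O(\hg)\qquad\text{a.e.\ on }I^*.
\]
Given $s\in I$, one of the endpoints $s^*$ of $I^*$ satisfies $|S(s^*)|\ge|S(s)|+\frac12(\ell-r)-C\eps\ell$. Therefore
\[
\theta_p(s)\ge\theta_p(s^*)+\tfrac12(\ell-r)-C\eps\ell\ge\tfrac\ell4.\qedhere
\]
\end{proof}

\subsection{The lower bound}\label{sec:lower}
If $s$ is good and $P(s)$ uses $e=(p,q)\in\Gamma_M$, let $h_e(s)$ be the smallest $h$ with $v^1(s,h)=p^1+5$.

\begin{lemma}\label{lem:box}
Let $e=(p,q)\in\Gamma_M$ and $I\in\mathcal I_e$. There are $h^-<h^+$ such that $|h^\pm-h_e(s)|\le\frac1{10}\ell(I)$ for all $s\in I\cap\good$, and
\[
\int_{I\cap\good}\int_{h^-}^{h^+}\big(H_0(v,\D v)-|\D v|^{2-\mu}\big)\dd h\dd s\ge(q^1-p^1)|I\cap\good|-C\eps(I)^2|I|.
\]
\end{lemma}

\begin{proof}
We keep the notation $r,\eps,\ell$. By \eqref{eq:mass},
\begin{equation}\label{eq:massI}
\int_I\int_\R|\D v|\dd h\dd s\lesssim r.
\end{equation}

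\emph{Step 1: Choice of $h^\pm$.} For $s\in I\cap\good$ we have
\begin{equation}\label{eq:thin}
v^1(s,h)\le p^1+\tfrac94\ \text{ if }h\le h_e(s)-r,\qquad v^1(s,h)\ge q^1-\tfrac94\ \text{ if }h\ge h_e(s)+r.
\end{equation}
Otherwise \eqref{eq:monotone} would give $p^1+2\le v^1\le q^1-2$, and so $\psi_e(v)=1$, on an interval of length $r$. This contradicts \eqref{eq:whitney}. If $s,s'\in I\cap\good$ and $h_e(s)\le h\le h_e(s')-r$, then $v^1(s,h)-v^1(s',h)\ge2$ by \eqref{eq:monotone} and \eqref{eq:thin}. On the other hand, $\|v(s,\cdot)-v(s',\cdot)\|_{\lebe^1}\lesssim r$ by \eqref{eq:massI}. Hence $|h_e(s)-h_e(s')|\lesssim r$.

Fix $s_0\in I\cap\good$. By \eqref{eq:massI} and Fubini's theorem, we can choose $h^\pm$ with $\frac\ell{40}\le\pm(h^\pm-h_e(s_0))\le\frac\ell{20}$ such that $v(\cdot,h^\pm)$ is absolutely continuous on $I$ and
\begin{equation}\label{eq:variation}
\int_I|\partial_1v(s,h^\pm)|\dd s\lesssim\frac r\ell\lesssim\eps.
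\end{equation}
Since $\ell/r$ is large, $r\le\pm(h^\pm-h_e(s))\le\frac\ell{10}$ for all $s\in I\cap\good$. We claim that for these $s$,
\begin{equation}\label{eq:ends}
|v^1(s,h^-)-p^1|\le\tfrac94,\qquad|v^1(s,h^+)-q^1|\le\tfrac94.
\end{equation}
By \eqref{eq:thin}, the first inequality can fail only if $v^1(s,h^-)<p^1-\frac94$. In that case $p\ne a$, and by \eqref{eq:monotone} the function $\psi_p(v(s,\cdot))$ vanishes outside $(h^-,h_e(s))$. Then $\theta_p(s)\le\frac\ell{10}$, contrary to Lemma \ref{lem:plateau}. The second inequality follows in the same way.

\emph{Step 2: Calibration.} For $s\in I\cap\good$, let $f^-(s)$ be the leaf of $P(s)$ starting at $p$, and $f^+(s)$ the one ending at $q$. Let $h_1$ and $h_2$ be the smallest heights at which $v^1(s,\cdot)$ equals $p^1+\frac52$ and $q^1-\frac52$, respectively. Then $h^-<h_1<h_2<h^+$ by \eqref{eq:thin}. We now use \eqref{eq:monotone}, \eqref{eq:path}, \eqref{eq:ends} and \eqref{eq:calib}.
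\begin{itemize}
\item On $[h^-,h_1]$ we have $v\in U_p(3)$, and so $H_0=H_V\ge\partial_n[\phi_{f^-,p}(v)]$.
\item On $[h_2,h^+]$ we have $v\in U_q(3)$, and so $H_0=H_V\ge\partial_n[\phi_{f^+,q}(v)]$.
\item On $[h_1,h_2]$, wherever $\chi(v)>0$ the function $\phi$ coincides near $v$ with $\phi_{f^-,p}$ or with $\phi_{f^+,q}$. Hence $H_0\ge\partial_n[\phi(v)]$.
\end{itemize}
The potentials match at $h_1$ and $h_2$. Consequently,
\begin{equation}\label{eq:line}
\int_{h^-}^{h^+}H_0(v,\D v)\dd h\ge\phi_{f^+(s),q}(v(s,h^+))-\phi_{f^-(s),p}(v(s,h^-)).
\end{equation}

\emph{Step 3: Cancellation.} Let $\zeta(s):=v(s,h^-)-p$, and let $\zeta_0$ be one of its values on $I$. By \eqref{eq:variation}, $|\zeta-\zeta_0|\lesssim\eps$ on $I$. Put $\sigma(s):=\sigma_{f^-(s),p}$ and $\tau(s):=\tau_{f^-(s),p}$ for good $s$, and $\sigma(s):=0$ for bad $s$.

The edge $e$ has two children $e'$ starting at $p$. Each of them has a pair of twin children starting at $p$, and $f^-(s)$ is one of these four leaves. The vectors $\sigma_{f,p}$ of the two twins are opposite, say $\pm\sigma_{e'}$. By \eqref{eq:ode}, \eqref{eq:whitney} and Lemma \ref{lem:scales}(a), we have on $I$
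\begin{equation}\label{eq:balance}
\sigma=\sum_{e'}S_{e'}'\,\sigma_{e'}+O(\hg),\qquad|S_{e'}|\le d_{e'}\lesssim\eps r.
\end{equation}
An integration by parts and \eqref{eq:variation} yield
\[
\Big|\int_I\langle\sigma,\zeta\rangle\dd s\Big|\lesssim\eps r(|\zeta_0|+\eps).
\]
One of the two edges $e'$ is used for a set of good $s\in I$ of measure at least $\frac r3$. By \eqref{eq:ode} and \eqref{eq:balance}, the sets on which its two twins are used differ in measure by $O(\eps r)$, so both have measure at least $\frac r8$. The directions $\tau_1,\tau_2$ of these twins are orthogonal, and thus $\dist(\zeta_0,\R\tau_1)^2+\dist(\zeta_0,\R\tau_2)^2\ge|\zeta_0|^2$. It follows that
\[
\int_{I\cap\good}\dist(\zeta,\R\tau)^2\dd s\ge\frac r{16}|\zeta_0|^2-C\eps^2r.
\]
Now \eqref{eq:taylor} and Young's inequality give
\[
\int_{I\cap\good}\big(p^1-\phi_{f^-(s),p}(v(s,h^-))\big)\dd s\ge\frac r{800}|\zeta_0|^2-C\eps r|\zeta_0|-C\eps^2r\ge-C\eps^2r.
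\]
The same argument at $q$, with $R_{e'}$ in place of $S_{e'}$, shows that
\[
\int_{I\cap\good}\big(\phi_{f^+(s),q}(v(s,h^+))-q^1\big)\dd s\ge-C\eps^2r.
\]

\emph{Step 4: The lower order term.} By H\"older's inequality, \eqref{eq:massI}, \eqref{eq:ell} and \eqref{eq:M},
\[
\int_I\int_{h^-}^{h^+}|\D v|^{2-\mu}\dd h\dd s\lesssim(r\ell)^{\mu-1}r^{2-\mu}\lesssim\eps^{(M-1)(\mu-1)}r\le\eps^2r.
\]
Together with \eqref{eq:line} and Step 3, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The sets $(I\cap\good)\times(h^-,h^+)$ from Lemma \ref{lem:box}, for $e\in\Gamma_M$ and $I\in\mathcal I_e$, are pairwise disjoint. To see this, let a good $s$ lie in $I\in\mathcal I_e$ and in $\tilde I\in\mathcal I_{\tilde e}$ with $e\ne\tilde e$. Then $P(s)$ uses both edges, say $e=(p,q)$ before $\tilde e=(\tilde p,\tilde q)$. The functions $\psi_q(v(s,\cdot))$ and $\psi_{\tilde p}(v(s,\cdot))$ vanish outside $(h_e(s),h_{\tilde e}(s))$. Hence Lemma \ref{lem:plateau} gives
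\[
h_{\tilde e}(s)-h_e(s)\ge\tfrac14\max\{\ell(I),\ell(\tilde I)\}>\tfrac1{10}\big(\ell(I)+\ell(\tilde I)\big).
\]
We use the second inequality of \eqref{eq:Fbounds} on these sets and the third one elsewhere, and obtain
\[
\int_0^1\!\int_\R F(v,\D v)\dd h\dd s\ge\frac L2\int_0^1\gamma\dd s+\sum_{e=(p,q)\in\Gamma_M}\ \sum_{I\in\mathcal I_e}\Big((q^1-p^1)|I\cap\good|-C\eps(I)^2|I|\Big).
\]
For each $e$, we have $\sum_{I\in\mathcal I_e}\eps(I)^2|I|\lesssim\int_0^1\gamma\dd s$ by \eqref{eq:maximal}. If $s\in[0,1)$ is good and $\mathcal M\hg(s)\le\eps_*$, then $s$ lies in an interval of $\mathcal I_e$ for every $e\in\Gamma_M$ used by $P(s)$, and the corresponding numbers $q^1-p^1$ add up to $K$. By Chebyshev's inequality and \eqref{eq:maximal}, the remaining $s$ form a set of measure $O(\int_0^1\gamma\dd s)$. Altogether,
\[
\int_0^1\!\int_\R F(v,\D v)\dd h\dd s\ge K+\Big(\frac L2-C\Big)\int_0^1\gamma\dd s.
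\]
The integrand on the left vanishes for $|h|>1$, because $F(a,0)=F(b,0)=0$ by \eqref{eq:Fbounds}. Since $C$ does not depend on $L$, we may fix $L\ge2C+2$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\eps>0$. We work in the rectangle $Q=(0,1)\times(-1,1)$ of the $(x_1,x_n)$-plane. A \emph{$k$-pattern} is a map from $Q$ to the vertices of $\Gamma_k$ which is constant on the pieces of a finite polygonal partition. A segment of its jump set is \emph{admissible} if, for some $e=(p,q)\in\Gamma_k$, it has slope $m_e$, the value $p$ below and the value $q$ above. Thus $u$ is a $0$-pattern with one admissible segment.

Given a $k$-pattern, we shorten its admissible segments slightly at both ends. On top of each of them we then erect a parallelogram with vertical sides of length $\delta$. For small $\delta$ these parallelograms are disjoint and compactly contained in $Q$, and the pattern equals the respective upper value $q$ on and just above them. After a translation and a vertical shear, which changes all slopes by $-m_e$, such a parallelogram is part of the strip $\{0<h<\delta\}$. The zigzag $h=\dist(s,2\delta\mathbb Z)$ cuts this strip into triangles. We assign to them the inner vertices of $e$ as in Figure \ref{fig}, so that $p_i$ and $q_j$ meet along a descending side if $i=j$ and along an ascending side if $i\ne j$. By \eqref{eq:rule}, the result is a $(k+1)$-pattern whose new interfaces are admissible, except for the vertical sides. We can therefore arrange that the total length of the non-admissible interfaces grows by at most $\eps$, and that the map changes on a set of area at most $\eps$.

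After $M+2$ steps, the admissible segments correspond to leaves $f=(p,q)$. We erect parallelograms once more, and this time we fill them with $Y_f(p^1+(q^1-p^1)h/\delta)$. In the original coordinates, the gradient of this map is a positive multiple of $Z_f$. We obtain a piecewise smooth map $w\colon Q\to\Sigma$ which equals $u$ near $\partial Q$, and we regard it as a map on $\Omega$. It satisfies
\[
|\D^sw|(\Omega)+\mathscr L^n(\{w\ne u\})\lesssim\eps.
\]
Let $\nabla w$ denote the density of the absolutely continuous part of $\D w$. Since $\D_nw^1(\Omega)=K$, Lemma \ref{lem:G}(a) and \eqref{eq:Fbounds} give
\[
\int_\Omega F(w,\nabla w)\dd x\le\int_\Omega\big(\nabla_nw^1+LW(w)\big)\dd x\le K+C\eps.
\]

Extend $w$ by the two constant states of $u$ outside $Q$ and mollify. As $F$ is uniformly Lipschitz in $z$, the singular part contributes $O(\eps)$ to the energy. For a small mollification radius we thus obtain a smooth map $\tilde w$ with $\mathscr F[\tilde w]\le K+C\eps$ and $\|\tilde w-u\|_{\lebe^1(\Omega)}+\|\tilde w-u\|_{\lebe^1(\partial\Omega)}\lesssim\eps$. By \cite{Gag} there is $\varphi\in\sobo^{1,1}(\Omega;\R^N)$ with the trace of $u-\tilde w$ and $\|\varphi\|_{\sobo^{1,1}}\lesssim\eps$. By the trace inequality, cutting off $\varphi$ in a thin boundary layer changes its norm by at most a fixed factor. So we may assume that $\varphi$ vanishes outside a layer on which $\int(1+|\D\tilde w|)\dd x\le\eps$. Then $\tilde w+\varphi\in\sobo^{1,1}_{u_0}$, this map is $O(\eps)$-close to $u$ in $\lebe^1$, and $\mathscr F[\tilde w+\varphi]\le K+C\eps$. Letting $\eps\searrow0$ finishes the proof.
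\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:lower} and \ref{prop:upper}, the minimum of $\overline{\mathscr F}_{u_0}$ is $K$ and it is attained at $u$. Let $\tilde u$ be any generalized minimizer. Choose $v_j\in\sobo^{1,1}_{u_0}$ with $v_j\to\tilde u$ in $\lebe^1$ and $\mathscr F[v_j]\to K$. By Proposition \ref{prop:lower}, $\int_\Omega g(v_j,\D v_j)\dd x\to0$. In particular $W(\tilde u)=0$, so $\tilde u\in\{a,b\}$ almost everywhere and $\psi_b(\tilde u)=\one_{\{\tilde u=b\}}$.

The function $\psi_b$ is locally constant on $\mathcal B$, and on $T'$ it is locally a non-decreasing function of $y^1$. Thus Lemma \ref{lem:G}(b),(c) gives $(\partial_n[\psi_b(v_j)])_-\lesssim g(v_j,\D v_j)$. It follows that $\one_{\{\tilde u=b\}}$ is non-decreasing in $x_n$. For each $v_j$, the boundary condition gives $\theta_b(0)=1$, and $\theta_b'=O(\hg)$ by Lemma \ref{lem:ode}. Hence $\int_{-1}^1\psi_b(v_j)\dd x_n\to1$ in $\lebe^1((0,1)^{n-1})$. So $\{\tilde u=b\}$ has length $1$ on almost every vertical line, and $\tilde u=u$.
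\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:lower} uses the lateral boundary values only to extend $v$ periodically. If one prescribes the constants $a$ and $b$ on the bottom and the top of $\Omega$ and imposes periodicity on the sides, the infimum is therefore still $K$, and it is not attained in $\sobo^{1,1}$. Thus the concentration is not caused by the discontinuity of the Dirichlet datum.
\end{remark}

\section{Sobolev regularity in the scalar case - Proof of Theorem \ref{thm:scalar}}\label{sec:scalar}
After adding a constant, we may assume that $F\ge0$. Define $\Phi(x,y,z,t):=tF(x,y,z/t)$ for $t>0$, extend it by its limit to $t=0$, and by $+\infty$ to $t<0$. This function is lower semicontinuous, and it is convex and positively $1$-homogeneous in $(z,t)$. We suppress $(x,y)$ in the notation. Taylor's formula and the lower bound in \ref{H2} give
\[
F(\xi)-\langle\D_zF(\xi),\xi\rangle\le F(0)-\frac\lambda2\,\frac{|\xi|^2}{(1+|\xi|^2)^{\mu/2}}\le C-c|\xi|^{2-\mu}
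\]
with $c>0$. For $\xi=z/t$ the left-hand side is $\partial_t\Phi(z,t)$. Integrating in $t$, we obtain
\begin{equation}\label{eq:gain}
\Phi(z,t)\le\Phi(z,0)+Ct-c|z|^{2-\mu}t^{\mu-1}\qquad\text{for }t\ge0.
\end{equation}
Let $u\in\operatorname{GM}(\mathscr F;u_0)$, let $B=\ball(x_0,R)\Subset\Omega$, and put $\eta(x):=(R-|x-x_0|)_+$ and $w:=w_u$. We assume that $\D^su$ does not vanish on $\ball(x_0,\frac R2)$ and derive a contradiction.

\emph{Step 1: A comparison inequality.} We claim that for every $v\in\sobo^{1,1}(B)$,
\begin{equation}\label{eq:comparison}
\int\eta\,\Phi(\mathsf Dw)\le\int_B\eta F(x,v,\D v)\dd x+C\int_B|v-u|\dd x.
\end{equation}
Let $u_j\to u$ be a minimizing sequence and $o_j:=\mathscr F[u_j]-\inf_{\sobo^{1,1}_{u_0}}\mathscr F$. Write $B_r=\ball(x_0,r)$. Comparing $u_j$ with the map that interpolates between $v$ in $B_{r-\delta}$ and $u_j$ outside $B_r$ gives
\[
\mathscr F[u_j;B_r]\le\mathscr F[v;B_r]+C\int_{B_r\setminus B_{r-\delta}}\Big(1+|\D u_j|+|\D v|+\frac{|v-u_j|}\delta\Big)\dd x+o_j.
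\]
We integrate over $r\in(\delta,R)$ and let $\delta\searrow0$. The left-hand side becomes $\int\eta\,\Phi(\mathsf Dw_{u_j})$. Letting $j\to\infty$, we obtain \eqref{eq:comparison} from Reshetnyak's theorem.

\emph{Step 2: A vertical piece of the graph.} Let $E\subset\ball(x_0,\frac R2)$ be a Borel set with $\mathscr L^n(E)=0$ and $|\D u|(E)>0$. Then $\D_yw(E\times\R)=0$, while $|\D_xw|(E\times\R)>0$ by \eqref{eq:coarea}. For almost every $y$, the perimeter measure $|\D\one_{\{u<y\}}|$ has finite $(n-1)$-density at almost all of its points. Hence, for some integer $k$, the set
\[
E_k:=\big\{(x,y)\in E\times[-k,k]:\ |\D\one_{\{u<y\}}|(\ball(x,r))\le kr^{n-1}\text{ for all }r<\tfrac1k\big\}
\]
has positive $|\D_xw|$-measure. Let $A\ne0$ be the restriction of $-\D_xw$ to $E_k$. Then $\mathsf Dw=(A,0)+\mathsf m$, where $\mathsf m$ is singular with respect to $A$ and has a non-negative last component.

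\emph{Step 3: The competitors.} For small $\eps>0$, let $\vartheta:=\eps^\alpha\le\frac12$ and choose $\delta\in(0,\eps)$ with $\omega(\delta)\le\vartheta$. A subscript $\eps$ denotes convolution with the product of standard mollifiers of radius $\eps$ in $x$ and radius $\delta$ in $y$. By the definition of $E_k$,
\begin{equation}\label{eq:density}
|A_\eps|\le C\eps^{-1},\qquad A_\eps=0\ \text{ for }|y|>k+1.
\end{equation}
From now on, constants may depend on $u$, $B$ and $k$, but not on $\eps$. With $\pi(y):=(1+\mathrm e^{-y})^{-1}$ we set
\[
\tilde w(x,y):=(1-\vartheta)w_\eps(x,y)+\vartheta\pi(y).
\]
This function is smooth near $\overline B\times\R$, it satisfies $\partial_y\tilde w>0$, and $\tilde w(x,\cdot)$ maps $\R$ onto $(0,1)$. For $s\in(0,1)$, the equation $\tilde w(x,v^s(x))=s$ therefore defines a smooth function $v^s$ on $\overline B$, with $\D v^s=-\D_x\tilde w/\partial_y\tilde w$. The substitution $s=\tilde w(x,y)$ and Fubini's theorem give, for almost every $x\in B$,
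\[
\int_0^1F(x,v^s,\D v^s)\dd s=\int_\R\Phi(\mathsf D\tilde w)\dd y,\qquad\int_0^1|v^s-u|\dd s=\int_\R|\tilde w-w|\dd y.
\]
Moreover, $\int_B\int_\R|\tilde w-w|\dd y\dd x\lesssim\eps+\delta+\vartheta\lesssim\vartheta$. Averaging \eqref{eq:comparison} over $v=v^s$, we arrive at
\begin{equation}\label{eq:averaged}
\int\eta\,\Phi(\mathsf Dw)\le\int\eta\,\Phi(\mathsf D\tilde w)+C\vartheta.
\end{equation}

\emph{Step 4: The gain of energy.} We have $\mathsf D\tilde w=(1-\vartheta)\mathsf m_\eps+((1-\vartheta)A_\eps,\vartheta\pi')$. By the subadditivity of $\Phi\ge0$, \eqref{eq:gain} and \eqref{eq:density},
\[
\Phi(\mathsf D\tilde w)\le\Phi(\mathsf m_\eps)+\Phi(A_\eps,0)+C\vartheta\pi'-c(\vartheta\eps)^{\mu-1}|A_\eps|.
\]
Jensen's inequality, \eqref{eq:modulus} and the Lipschitz continuity of $\eta$ yield
\[
\int\eta\big(\Phi(\mathsf m_\eps)+\Phi(A_\eps,0)\big)\le\int\eta\,\Phi(\mathsf m)+\int\eta\,\Phi(A,0)+C\big(\eps^\alpha+\omega(\delta)\big)\le\int\eta\,\Phi(\mathsf Dw)+C\vartheta.
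\]
Inserting both estimates into \eqref{eq:averaged}, we find
\[
\int\eta|A_\eps|\dd x\dd y\lesssim\frac{\vartheta}{(\vartheta\eps)^{\mu-1}}=\eps^{\alpha-(1+\alpha)(\mu-1)}.
\]
The exponent is positive by assumption. Since $A_\eps$ converges weakly$^*$ to $A$ and $\eta\ge\frac R2$ on $E$, we conclude that $A=0$. This contradiction shows that $\D^su=0$ in $\Omega$, and hence $u\in\sobo^{1,1}(\Omega)$.\qed

\section{Possible extensions}\label{sec:ext}
Theorems \ref{thm:main} and \ref{thm:scalar} leave open the case $N=2$. We used $N\ge3$ only to embed the graph, but this restriction is inherent in the rule \eqref{eq:rule}: together with the edge $(p,q)$, the eight children form the non-planar graph $K_{3,3}$.

The integrand of Theorem \ref{thm:main} depends on $\mu$ through the depth $M$. We do not know whether a single integrand which is $\mu$-elliptic for all $\mu>1$ can have a minimizer with a jump. Our integrand is also strongly anisotropic, and the unit ball of its recession function has flat faces for some values of $y$. A positive vectorial theory may still exist under further structural assumptions, for instance for $F=f(x,u,|\D u|)$.

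Finally, we do not claim that the range in Theorem \ref{thm:scalar} is optimal. For $\alpha<1$, the example in \cite[Section 4]{FPS} shows that it cannot be extended beyond $\mu=1+\alpha$. The exponents between $1+\frac\alpha{1+\alpha}$ and $1+\alpha$ remain open for $u$-dependent integrands.

\end{document}
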